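# Moutard transformation for the acoustic spectral problem at infinitely many frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional acoustic problem $\Delta\psi+\kappa\epsilon\psi=0$. Moutard dressing of the zero potential makes it solvable in closed form at one chosen value of $\kappa$. We find all meromorphic potentials $\epsilon$ that are solvable in this way at infinitely many values of $\kappa$. Up to a conformal change of variables, they are Calogero–Moser potentials of finite reflection groups of rank at most four, Calogero–Moser potentials of planar affine Weyl groups, and sums of two one-dimensional potentials. They have at most two distinct coupling constants. If there are two, the frequencies come from a Pell equation. For a rational potential, two widely separated frequencies already force a reflection group.

As an application, we show that the only such dielectric permittivities which are regular in the whole plane are the conformal images of Maxwell's fish-eye and of two crossed $\cosh^{-2}$ layers.

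## Introduction

This note determines the two-dimensional media which the Moutard transformation makes exactly solvable at infinitely many frequencies.

Consider an isotropic non-magnetic medium with permittivity $\epsilon(x,y)$, and set the speed of light to one. For the field $\mathbf E=e^{i\omega t}(0,0,\psi(x,y))$ the Maxwell equations reduce to the acoustic problem
$$\Delta\psi+\kappa\epsilon\psi=0,\qquad \kappa=\omega^2. \tag{1}$$
We refer to $\epsilon$ as the potential and to $\kappa$ as the frequency, and allow both to be complex. With $z=x+iy$, $w=x-iy$ and $q=\epsilon/4$, equation (1) becomes
$$\psi_{zw}+\kappa q\psi=0. \tag{2}$$
It keeps its form under the conformal change
$$\epsilon(z,w)=a'(z)\,b'(w)\,\epsilon_0(a(z),b(w)). \tag{3}$$

We call $\epsilon$ *integrable at* $\kappa\ne0$ if (2) arises from $\psi_{zw}=0$ by finitely many Moutard transformations. The general solution is then a finite expression in two arbitrary functions and their derivatives [2,3]. Yurova, Yurov and Rudnev [1] applied this construction to the Maxwell equations. One step gave them the permittivity
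$$\epsilon=-\frac{8}{\kappa}\,\frac{a'(z)b'(w)}{(a(z)+b(w))^2}, \tag{4}$$
which is in general singular. Two steps give the regular decaying potentials of Taimanov and Tsarev [4].

The dressing produces only the product $\kappa\epsilon$, and says nothing about the same medium at another frequency. We therefore study the set $S$ of all frequencies at which a given $\epsilon$ is integrable. The answer involves three families of potentials.

**(I)** Let $\mathcal R\subset\mathbb R^4$ be the root system of a finite reflection group of rank one to four. Put
$$\epsilon_0=-4\sum_{\alpha\in\mathcal R_+}c_\alpha\frac{\alpha\cdot\alpha}{(\alpha\cdot P)^2},\qquad P=\big(z+w,\ i(z-w),\ zw-1,\ i(zw+1)\big). \tag{5}$$
Note that $P\cdot P=0$.

**(II)** Let $H$ run over the reflecting lines of a planar affine Weyl group $\tilde A_2$, $\tilde C_2$ or $\tilde G_2$, and let $d_H(x,y)$ be the signed distance to $H$. Put
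$$\epsilon_0=-\sum_H c_H\,d_H^{-2}. \tag{6}$$

**(III)** Put $\epsilon_0=-V_1(x)-V_2(y)$, where each $V_j(s)$ has one of the forms
$$\frac{c}{s^2},\qquad \nu^2\Big(\frac{c}{\sin^2\nu s}+\frac{c'}{\cos^2\nu s}\Big),\qquad \nu\in\mathbb C\setminus\{0\}. \tag{7}$$

In (5) and (6) the coefficients are non-zero and invariant under the group. In (III) some of them may vanish. The non-zero coefficients will be called *weights*.

**Theorem 1.** *Let $\epsilon\not\equiv0$ be meromorphic in $\mathbb C^2$. The set $S$ is infinite if and only if both of the following hold.*

*(a) $\epsilon$ has the form (3) with $\epsilon_0$ in one of the families (I)–(III). Here $a,b$ are non-constant and meromorphic in $\mathbb C$, and they are entire for (II) and (III).*

*(b) The weights are all equal, or they take two values whose ratio is a positive rational number that is not a square.*

*In that case $\kappa\in S$ if and only if, for every weight $c$, one has $\kappa c=m(m+1)$ with an integer $m\ge1$.*

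The potential (4) is the simplest member of the list, with $\mathcal R=A_1$. For rational potentials there is an effective version.

**Theorem 2.** *Let $\epsilon\not\equiv0$ be rational, and let its reduced polar curve have degree at most $d$ in each of $z,w$. Suppose $\epsilon$ is integrable at two frequencies with $|\kappa/\kappa_0|\ge6d^4$. Then $\epsilon$ has the form (3) with $a,b$ rational and $\epsilon_0$ of type (I).*

Very few of these media are free of singularities.

**Theorem 3.** *Let $\epsilon\not\equiv0$ be real and real-analytic in the whole $(x,y)$-plane, and let $S$ be infinite. Then either*
$$\epsilon=\frac{4c\,|f'(z)|^2}{(1+|f(z)|^2)^2} \tag{8}$$
*with $f$ meromorphic, or*
$$\epsilon=|f'(z)|^2\left(\frac{c_1\nu_1^2}{\cosh^2(\nu_1\operatorname{Re}f)}+\frac{c_2\nu_2^2}{\cosh^2(\nu_2\operatorname{Im}f)}\right) \tag{9}$$
*with $f$ entire. All the constants are real. A real regular potential satisfying the assumptions of Theorem 2 has the form (8) with $f$ rational.*

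The closest earlier results concern the Schrödinger operator, where the spectral parameter is added to the potential. In dimension one, Veselov [5] showed that Darboux's four-parameter elliptic family is the most general meromorphic family containing infinitely many finite-gap potentials. Chalykh, Feigin and Veselov [6] studied sums of inverse squares of linear forms, and showed that hyperplanes of large multiplicity are planes of symmetry. Both works rest on the analysis of poles by Duistermaat and Grünbaum [7]. We borrow from them the idea that a pole of high multiplicity is a mirror. In our problem, however, the poles are arbitrary analytic curves, and no form of $\epsilon$ is assumed.

The operators behind (I)–(III) are the known Calogero–Moser Hamiltonians [8]. Their reduction to the sphere appears in [9], and the null cone form for $A_1^4$ appears in [10]. What is new here, to our knowledge, is that the list is complete, together with the arithmetic condition (b) and Theorems 2 and 3.

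The next two sections attach a Riemann surface to the potential and show that the poles act as reflections. The third treats the cases where this surface is a sphere, a plane or a cylinder, and the fourth excludes the torus. We then show that the listed potentials are integrable. The last section deals with regular permittivities.

## Laplace chains and the $\tau$-function

The Laplace invariants of (2) are defined by
$$p_{-1}=p_0=\kappa q,\qquad p_{n+1}=2p_n-p_{n-1}+(\ln p_n)_{zw}. \tag{10}$$
By the classical theorems of Laplace and Moutard [2], [3, Livre IV], the following are equivalent near a generic point:

- $\epsilon$ is integrable at $\kappa$;
- some $p_N$ vanishes identically;
- equation (2) has a family of solutions $\sum_{j=0}^NA_j(z,w)F^{(j)}(z)$ with $A_N\not\equiv0$ and $F$ arbitrary.

The $p_n$ transform under (3) just as $q$ does, so $S$ is a conformal invariant. If $p_N$ is the first invariant to vanish, the family of solutions is
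$$\mathcal AF=\frac1{p_0}\partial_z\frac1{p_1}\partial_z\cdots\frac1{p_{N-1}}\partial_z\big(p_0\cdots p_{N-1}F\big)=F^{(N)}+A_{N-1}F^{(N-1)}+\dots \tag{11}$$
Its coefficients are rational in $q$ and the derivatives of $q$. Substitution into (2) gives $\partial_wA_{N-1}=-\kappa q$. There is a twin formula with $z$ and $w$ interchanged.

Fix $\kappa_0\in S$. We claim that
$$\kappa_0q=(\ln\tau)_{zw},\qquad \tau=\sum_{i=0}^rX_i(z)Y_i(w),\qquad r\ge1, \tag{12}$$
*where the $X_i$ are linearly independent entire functions without common zeros, and so are the $Y_i$. If $q$ is rational, they can be taken polynomial.*

Locally this is Darboux's solution of the chain (10). Write $p_{N-1}=(\ln\tau_1)_{zw}$ near a generic point. Put $\tau_0=1$ and $\tau_k=\det(\partial_z^i\partial_w^j\tau_1)_{0\le i,j<k}$. Extend the chain by $p_{-n-1}=p_n$. The Jacobi identity $(\ln\tau_k)_{zw}=\tau_{k-1}\tau_{k+1}/\tau_k^2$ gives, by induction,
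$$(\ln\tau_k)_{zw}=p_{N-k},\qquad k\le2N+1.$$
Hence $\tau_{2N+1}\not\equiv0$ and $\tau_{2N+2}\equiv0$, so $\tau_1$ is a sum of $2N+1$ products $f(z)g(w)$. By the Cauchy–Binet formula $\tau=\tau_N$ is also a finite sum of such products. We take a shortest one.

It remains to continue the factors. The twin of (11) supplies a function $v$, meromorphic in $\mathbb C^2$, with $v_z=\kappa_0q$. After multiplying $\tau$ by a function of $w$ we have $v=\tau_w/\tau$. Every ratio $\partial_w^j\tau/\tau$ is then a differential polynomial in $v$. At a fixed generic $w_0$ these ratios span the same space as the functions $X_i(z)/\tau(z,w_0)$. So the $X_i/X_0$ are meromorphic in $\mathbb C$, and rational if $q$ is. The same holds for $Y$. Clearing denominators proves (12).

Thus $q$ is described by two holomorphic curves $X,Y:\mathbb C\to\mathbb P^r$. We shall use two rigidity properties, the first of which is a form of Calabi's [11].

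**(R1)** *Two shortest sums (12) for the same $\kappa_0q$ have the same curves, up to constant invertible matrices and scalar factors.* Indeed, the two sums differ by a factor $f(z)g(w)$, and the $X_i$ span the same space as the functions $\tau(\cdot,w)$.

**(R2)** *If a change $z\to h(z)$, with $w$ fixed, preserves the form $\Omega=q\,dz\,dw$, then $X\circ h$ is proportional to $X$.* Indeed, $\tau(h(z),w)=f(z)g(w)\tau(z,w)$. Multiplication by $g$ then preserves the span of the $Y_i$. It has an eigenvector there, so $g$ is constant.

An integrable potential which is real-analytic in the real plane extends meromorphically to $\mathbb C^2$. To see this, take a bidisc about a real point and put $\tau=\exp\iint\kappa_0q$ there. This is a finite sum of products, because it is one near a generic point. By (R1) the resulting local curves continue along every path, and by the monodromy theorem they extend to $\mathbb C$. Hence Theorem 3 falls within the setting of Theorem 1.

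## Discrete symmetries generated by the poles

The poles of $q$ are the zeros of $\tau$. These exist, because a non-degenerate holomorphic curve $\mathbb C\to\mathbb P^r$ cannot omit $r+2$ hyperplanes in general position [12]. By linear independence, $\tau$ does not vanish on any line $z=\mathrm{const}$ or $w=\mathrm{const}$.

Call an irreducible component $\Gamma$ of the zero set a *mirror*. Near a generic point of $\Gamma$ we can change the coordinate $w$ so that $\Gamma$ becomes $z=w$. With $t=z-w$ and $s=z+w$, formula (12) gives
$$q=\frac{c}{t^2}+\sum_{i\ge0}q_i(s)t^i .$$
Here $\kappa_0c$ is the multiplicity of $\tau$ along $\Gamma$. We call $c$ the weight of $\Gamma$, which agrees with the weights in (I)–(III).

*For every $\kappa\in S$ there is an integer $m\ge1$ such that*
$$\kappa c=m(m+1),\qquad q(z,w)-q(w,z)=O(t^{2m+1}). \tag{13}$$

The proof adapts [6,7]. Equation (2) reads $\psi_{tt}=\psi_{ss}+\kappa q\psi$. The solution $\psi=\mathcal AF$ is meromorphic, so its leading exponent in $t$ is an integer. This gives $\kappa c=m(m+1)$, with possible exponents $-m$ and $m+1$. Writing $\psi=\sum_{j\ge0}\psi_j(s)t^{j-m}$, we obtain
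$$j(j-2m-1)\psi_j=\psi_{j-2}''+\kappa\sum_iq_i\psi_{j-2-i}. \tag{14}$$

The coefficient $\psi_0$ is a linear differential operator applied to $F$. If this operator were zero, $\mathcal AF$ would vanish on $\Gamma$ for all $F$, contrary to $A_N=1$. So near a generic point $\psi_0$ is an arbitrary function.

Suppose $i\le2m-1$ is the least odd index with $q_i\not\equiv0$. The factor on the left of (14) is negative for $0<j\le2m$. In this range, induction shows that the odd $\psi_j$ vanish for $j<i+2$, and that
$$\psi_j=(-1)^{j/2}\beta_j\psi_0^{(j)}+\dots\ \ (j\text{ even}),\qquad \psi_j=(-1)^{(j-i)/2}\beta_j\kappa q_i\psi_0^{(j-2-i)}+\dots\ \ (j\ge i+2\text{ odd}).$$
Here all $\beta_j>0$, and the dots stand for lower derivatives of $\psi_0$. At $j=2m+1$ the left side of (14) is zero. On the right side, the terms with $\psi_0^{(2m-1-i)}$ all have the same sign. So $\psi_0$ satisfies a non-trivial differential equation, which is a contradiction. This proves (13).

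Two consequences follow when $S$ is infinite.

*The weights satisfy condition (b).* By (13) their ratios are positive rationals. Suppose there are three distinct weights. Each $\kappa\in S$ gives an integer $\xi=\kappa c_1$ for which $\prod_{j=1}^3(1+4\xi c_j/c_1)$ is the square of an integer. By Siegel's theorem [13], a cubic with distinct roots allows only finitely many such $\xi$. Now suppose there are two weights, with $c_1/c_2=k_1/k_2$ for positive integers $k_1,k_2$. The odd numbers $x_j=2m_j+1$ satisfy
$$k_2x_1^2-k_1x_2^2=k_2-k_1\ne0. \tag{15}$$
If $k_1k_2$ is a square, a multiple of the left side factors over the integers, and there are finitely many solutions.

*At every mirror the potential is exactly symmetric:*
$$q(z,w)=q(w,z). \tag{16}$$
Indeed, $m$ in (13) is unbounded.

The symmetry (16) also holds under the assumptions of Theorem 2. There $m(m+1)\ge2|\kappa/\kappa_0|\ge12d^4$, so $m\ge3d^2$. Let $\hat\Gamma$ be the normalization of the closure of $\Gamma$ in $\mathbb P^1\times\mathbb P^1$. Its genus is at most $(d-1)^2$. Pull $\Omega$ back to $\hat\Gamma\times\hat\Gamma$ by $(p,p')\mapsto(z(p),w(p'))$, and subtract the form obtained by interchanging $p$ and $p'$. For a generic fixed $p$ the difference is a 1-form in $p'$ with at most $4d^2$ poles. Unless it vanishes identically, it has at most
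$$4d^2+2(d-1)^2-2<6d^2$$
zeros. By (13) it has a zero of order at least $6d^2+1$ at $p'=p$. So it vanishes, which is (16).

We now make the symmetries (16) global. The irreducible germs of analytic curves in $\mathbb P^r$ form a disconnected Riemann surface. Let $C_1$ and $C_2$ be its components containing the germs of $X$ and $Y$. Then $X$ and $Y$ factor through holomorphic maps
$$a:\mathbb C\to C_1,\qquad b:\mathbb C\to C_2,$$
and $\Omega$ is the pull-back of a form on $C_1\times C_2$, which we also denote by $\Omega$.

Since $C_j$ receives a non-constant map from $\mathbb C$, it is a sphere, a plane, a cylinder or a torus. By Picard's theorem $a$ and $b$ omit at most two points. So every mirror in $C_1\times C_2$ comes from a mirror in $\mathbb C^2$. A point of $C_j$ is determined by its germ, so (R2) gives the following property.

**(P)** *No non-trivial automorphism of $C_1$ alone, or of $C_2$ alone, preserves $\Omega$.*

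Let $w=\phi(z)$ be a piece of a mirror. By (16) and (R1), $Y(\phi(z))$ is proportional to $MX(z)$ for a constant invertible matrix $M$. This matrix induces a biholomorphic map $\sigma:C_1\to C_2$. Consequently, *every mirror is the graph of an isomorphism $\sigma:C_1\to C_2$, and the reflection*
$$s_\sigma(z,w)=(\sigma^{-1}w,\ \sigma z)$$
*preserves $\Omega$.* In particular it permutes the mirrors and preserves their weights. Let $W$ be the group generated by these reflections.

From now on $z,w$ denote standard coordinates on $C_1,C_2$ or on their universal coverings. This is the change (3).

## Reflection groups on the sphere and in the plane

Suppose first that $C_1$ and $C_2$ are spheres. Then $X$ and $Y$ can be taken polynomial, and the mirrors are the graphs of finitely many Möbius maps. Each has an equation $\alpha\cdot P=0$ with $\alpha\in\mathbb C^4$ and $\alpha\cdot\alpha=1$. A direct computation gives
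$$(\ln\alpha\cdot P)_{zw}=-\frac{\alpha\cdot\alpha}{(\alpha\cdot P)^2}.$$
So (12) has the form (5), for the moment with complex vectors $\alpha$.

The map $s_\sigma$ is the orthogonal reflection in $\alpha$, restricted to the quadric $P\cdot P=0$. These reflections permute the vectors $\pm\alpha$, so they act on the span $V$ of these vectors through a finite group. This group fixes the radical of $V$ pointwise, and the radical has an invariant complement. The complement contains every $\alpha$, since $\alpha$ is a $(-1)$-eigenvector. Hence $V$ is non-degenerate, and the reflections generate a finite subgroup of $O(4,\mathbb C)$.

Such a subgroup is conjugate into $O(4,\mathbb R)$ by an element of $SO(4,\mathbb C)$, that is, by Möbius changes of $z$ and $w$. We have arrived at type (I). This also proves Theorem 2, because for rational $X$ and $Y$ both surfaces are spheres and $a,b$ are rational.

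In the remaining cases the universal coverings are planes. The mirrors form a locally finite set of lines $w=\zeta(z-\gamma)$, and we call $\zeta$ the slope. Two reflections with slopes $\zeta\ne\zeta'$ compose to a rotation
$$(z,w)\mapsto(\varrho z,w/\varrho),\qquad \varrho=\zeta'/\zeta,$$
about their common point. By local finiteness $\varrho$ is a root of unity. We rescale $w$ so that $1$ is a slope.

*There are finitely many slopes.* We may assume there are at least two. Then the translations in $W$ form a discrete group $T$. If $T\ne0$, the rotations above preserve both $T$ and the Hermitian norm, so they are finite in number. If $T=0$, then $W$ is isomorphic to its linear part. Any three reflections then generate a finite group and have a common fixed point. So all the mirrors are concurrent, and there are finitely many.

The set of slopes is closed under $(\zeta,\zeta')\mapsto\zeta^2/\zeta'$, so it is the group of $n$-th roots of unity for some $n$. Put the origin at a common point of mirrors with slopes $1$ and $e^{2\pi i/n}$. Then a mirror of every slope passes through it.

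Let $c_\zeta(\gamma)$ be the weight of the line $w=\zeta(z-\gamma)$, or zero if this line is not a mirror. Let $L_\zeta$ be the group generated by the support of $c_\zeta$, and let $\Lambda_\zeta$ be the group of periods of $c_\zeta$. Products of parallel reflections give the symmetries
$$(z,w)\mapsto(z+t,\ w-\zeta t),\qquad t\in L_\zeta. \tag{17}$$
Applying these translations and the rotations about the origin to the mirrors, we find
$$(1+\zeta/\zeta')L_\zeta\subset\Lambda_{\zeta'}\subset L_{\zeta'},\qquad c_{\zeta/\varrho^2}(\varrho\gamma)=c_\zeta(\gamma)\quad(\varrho^n=1). \tag{18}$$
In particular $2L_\zeta\subset\Lambda_\zeta$. So $L_\zeta$ is discrete, of rank at most two.

We need Cartan's second main theorem [12]. Let $\mathsf T_X$ be the characteristic function of $X$. Let $\mathsf N_1,\dots,\mathsf N_k$ be the counting functions of its intersections with $k$ hyperplanes in general position. Then, outside a set of radii of finite measure,
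$$(k-r-1)\,\mathsf T_X(R)\le\sum_j\mathsf N_j(R)+O(\ln R\mathsf T_X(R)). \tag{19}$$
We apply this to the hyperplanes $Y(w_j)$ with generic $w_j$, so that $\mathsf N_j$ counts the zeros of $\tau(\cdot,w_j)$. There are three cases.

*All the $L_\zeta$ have rank at most one.* The mirrors of a given slope then form a single line, or an arithmetic progression whose weights have period two. Let $\theta$ be the product of powers of linear functions and sines which has the same zeros as $\tau$. Normalize $\tau$ to agree with $\theta$ on two generic lines $z=z_0$ and $w=w_0$.

By (19), $\mathsf T_X$ and $\mathsf T_Y$ are $O(R)$, so $\tau$ has order at most one. By Hadamard's theorem $\ln(\tau/\theta)$ is an affine function. It vanishes on both lines, so $\tau=\theta$. Therefore $\epsilon_0=-\sum c_Hd_H^{-2}$, summed over the mirrors.

If $n\le2$, this is type (III). If $n\ge3$ and $T=0$, it is type (I) with a dihedral group.

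Let $n\ge3$ and $T\ne0$. The linear part of $W$ is irreducible, so $T$ spans $\mathbb C^2$. Each form $z-w/\zeta$ maps $T$ into $L_\zeta$, so $T$ has rank two. Its real span is a $W$-invariant plane, on which $dz\,dw$ is a multiple of a Euclidean metric. After rescaling $z$ and $w$ it is the real plane. Thus $W$ is an irreducible affine Weyl group [14], and we have type (II).

*Exactly one $L_\zeta$ has rank two.* We may take $\zeta=1$. For fixed $w$, the zeros of $\tau$ have counting function $(\rho+o(1))R^2$ with some $\rho>0$. The same holds for fixed $z$. Letting $k\to\infty$ in (19) shows that both curves have characteristic at most $(\rho+o(1))R^2$.

Now restrict $\tau$ to a generic line $w=w_0-z$. Since $|\tau|\le\|X\|\,\|Y\|$, Jensen's formula bounds the counting function of its zeros by $(2\rho+o(1))R^2$. But the mirrors of slope $1$ meet this line at the points $2z=w_0+\gamma$, which contribute $(4\rho+o(1))R^2$. So this case does not occur.

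*Two groups $L_\zeta$ and $L_{\zeta'}$ have rank two.* Divide $X$ by the $(r+1)$-th root of its Wronskian. Its components then solve a monic linear equation of order $r+1$ with meromorphic coefficients. These coefficients do not change when $X$ is multiplied by a scalar function or a constant matrix. By (17) and (R1) they are periodic under $L_\zeta+L_{\zeta'}$.

If this group is not discrete, the coefficients are constant and $\mathsf T_X=O(R)$. That contradicts the quadratic density of the zeros of $\tau$. Hence $L_\zeta\cap L_{\zeta'}$ has rank two. For $t$ in this lattice, two of the translations (17) combine to give
$$q(z,w+(\zeta'-\zeta)t)=q(z,w).$$
By (P) these shifts of $w$ are deck transformations. So $C_2$, and with it $C_1$, is a torus.

## Exclusion of the elliptic potentials

Suppose that $S$ is infinite and $C_1=C_2=E=\mathbb C/\Lambda$. We shall contradict (P). The slopes preserve $\Lambda$, so $n\in\{1,2,3,4,6\}$. Replacing $q$ by $\kappa_0q$, we may assume the weights are positive.

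The first step is to compare different frequencies. Let $\mathcal K$ be the field of meromorphic functions on $E\times E$. For $\kappa\in S$ the operator (11) has coefficients in $\mathcal K$ and satisfies
$$\partial_z\circ\mathcal A_w+\kappa q\mathcal A=0.$$
Choose $w_0$ generic for all $\kappa$ in the countable set $S$, and form the pseudo-differential operator $\mathcal B=\mathcal A\circ(\mathcal A|_{w=w_0})^{-1}$ in $z$. It has coefficients in $\mathcal K$, satisfies the same equation, and equals $1$ at $w=w_0$. Solving the equation by iteration gives
$$\mathcal B=1-\kappa\,\partial_z^{-1}\circ u+\kappa^2\mathcal B_2+\dots,\qquad u=\int_{w_0}^wq\,dw,$$
where
$$\partial_z\circ\partial_w\mathcal B_2=q\,\partial_z^{-1}\circ u=\sum_{j\ge0}(-1)^jq\,(\partial_z^ju)\,\partial_z^{-j-1}.$$

The term with $\kappa^k$ has order at most $-k$. So each coefficient of $\mathcal B$ is a polynomial in $\kappa$. This polynomial takes values in $\mathcal K$ at infinitely many points, and by interpolation its own coefficients lie in $\mathcal K$. We conclude that
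$$u\in\mathcal K,\qquad q\,\partial_z^ju=\partial_w\Phi_j,\quad\Phi_j\in\mathcal K\qquad(j\ge0). \tag{20}$$

Fix a generic $z$. Denote the mirrors in $E\times E$ by $w=\sigma z$, with slopes $\zeta_\sigma$ and weights $c_\sigma$. The poles of $\Phi_j(z,\cdot)$ lie at the points $\sigma z$, and the residues of an elliptic function sum to zero. Integration by parts therefore gives
$$\sum_\sigma\operatorname*{Res}_{w=\sigma z}(w-\sigma z)\,q\,\partial_z^ju\;dw=0.$$
Multiply by $(z'-z)^j/j!$ and sum over $j$. For $z'$ near $z$, the integrals of $(w-\sigma z)q(z,w)u(z',w)\,dw$ over small circles about the points $\sigma z$ then sum to zero.

Near a mirror, up to holomorphic terms,
$$q=\frac{c_\sigma\zeta_\sigma}{(w-\sigma z)^2},\qquad u=-\frac{c_\sigma\zeta_\sigma}{w-\sigma z}.$$
Each circle encloses the two poles $\sigma z$ and $\sigma z'$. Taking their residues, we obtain
$$\sum_\sigma c_\sigma\zeta_\sigma\,u(z',\sigma z)=(z'-z)\sum_\sigma c_\sigma\zeta_\sigma^2\,q(z,\sigma z').$$
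Both sums are elliptic in $z'$, while $z'-z$ is not. Hence the sum on the right vanishes identically. Its double pole along $z'=z+t$ gives
$$\sum_\zeta\zeta K_\zeta(t)=0\quad\text{for all }t,\qquad K_\zeta(t)=\sum_{\gamma\in E}c_\zeta(\gamma)c_\zeta(\gamma-t). \tag{21}$$

The second step is to deduce from (21) that a non-trivial automorphism $h$ of the first factor preserves the weighted mirrors. This suffices. Indeed, the pull-back of $\Omega$ then differs from $\Omega$ by a constant multiple of $dz\,dw$. The constant is zero because $q=u_w$ has no periods in $w$, and this contradicts (P).

For $n=1$, relation (21) already fails at $t=0$.

*Let $n=3$ or $6$*, and put $\eta=e^{2\pi i/3}$. By (18), $L_{\eta\zeta}=\eta L_\zeta$ and $L_\zeta=(1+\eta)L_{\eta\zeta}\subset\Lambda_\zeta$. So $c_\zeta$ is constant on $L_\zeta$, and (21) reads
$$\beta_+f_{L_1}=\beta_-f_{L_{-1}},\qquad f_L=\sum_{j=0}^2\eta^j\mathbf 1_{\eta^jL},\qquad\beta_\pm=c_{\pm1}(0)^2\,|L_{\pm1}/\Lambda|.$$
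For $n=3$ the right side is absent. A point lying in two of the lattices $\eta^jL$ lies in the third, so $f_L$ takes only the values $0,1,\eta,\eta^2$.

If $f_{L_1}\equiv0$, all the $L_\zeta$ are invariant under $\eta$, and we take $h(z)=\eta z$. Otherwise $n=6$, and the sets where $f_{L_1}=1$ and $f_{L_{-1}}=1$ coincide. Each is the complement of a proper subgroup of $L_{\pm1}$, so it generates $L_{\pm1}$. Thus $L_1=L_{-1}$, and then $c_\zeta=c_{-\zeta}$ for all $\zeta$. We take $h(z)=-z$.

*Let $n=2$ or $4$.* Then (21) gives $K_\zeta=K_{-\zeta}$. We first show that
$$c_{-\zeta}(\gamma)=c_\zeta(\gamma-b_\zeta)\quad\text{for some }b_\zeta. \tag{22}$$
The periods of $c_\zeta$ are the points where $K_\zeta$ attains its maximum, so $\Lambda_\zeta=\Lambda_{-\zeta}$. Thus $f=c_\zeta$ and $g=c_{-\zeta}$ are functions on $\frac12\Lambda_\zeta/\Lambda_\zeta\cong\mathbb Z_2^2$. They have the same mean $\mu$, and their other three Fourier coefficients agree up to sign. A translation changes any two of these signs.

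If (22) fails, then all three coefficients are non-zero, and after a translation $g=2\mu-f$. Non-vanishing of the coefficients means that no two of the four values of $f$ sum to $2\mu$. By condition (b), $f$ and $g$ together take at most three values, counting zero. These values are symmetric about $\mu$, so they lie in a set $\{\mu-\delta,\mu,\mu+\delta\}$ with $\delta>0$. The function $f$ takes the value $\mu$ at most once, and it cannot take both of the other values. Then its mean is not $\mu$, a contradiction. This proves (22).

Each $c_\zeta$ is even by (18). So $h(z)=b_\zeta-z$ preserves the weighted mirrors of slopes $\pm\zeta$. This settles the case $n=2$.

For $n=4$ we must show that $b_1$ and $b_i$ can be chosen equal. By (18), $c_{-\zeta}(i\gamma)=c_\zeta(\gamma)$. So $\Lambda_1$ and $\Lambda_i$ are $\mathbb Z[i]$-modules, and each contains $1+i$ times the other. Since $\mathbb Z[i]$ is a principal ideal domain, we may assume by symmetry that $\Lambda_i=\Lambda_1$ or $\Lambda_i=(1+i)\Lambda_1$.

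In both cases $(1-i)L_1\subset\Lambda_1$, which gives $c_{-1}=c_1$. So $b_1$ may be any element of $\Lambda_1$. If $\Lambda_i=\Lambda_1$, the same argument allows $b_i=0$. If $\Lambda_i=(1+i)\Lambda_1$, apply the identity $c_i(\gamma)=c_i(i\gamma-b_i)$ twice. This gives $(1+i)b_i\in\Lambda_i$, that is, $b_i\in\Lambda_1$. Either way a common $h$ exists.

The torus is excluded, and conditions (a) and (b) are proved necessary.

## Dressing of the Calogero–Moser potentials

Let $\epsilon_0$ belong to the list. By (13), every $\kappa\in S$ makes each $\kappa c$ of the form $m(m+1)$ with an integer $m\ge1$. We now assume this condition and produce solutions containing an arbitrary function $F(z)$.

For (II) and (III) there is a non-zero differential operator $D$ with meromorphic coefficients such that
$$(\Delta+\kappa\epsilon_0)D=D\Delta .$$
For (II) it is a composition of Opdam's shift operators for the root systems $A_2$, $BC_2$, $G_2$ [15]; see also [16]. For (III) it is the product of two classical one-dimensional Darboux transformations. Write $D=D'\partial_w^j$ with $j$ maximal. Then $D'$ satisfies the same relation, and $D'F(z)$ is a non-zero family of solutions of (2).

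For (I) we regard $P$ as a point of $\mathbb C^4$ and put $M=\sum_{\mathcal R_+}m_\alpha$. By [6, Theorem 3.1 and Section 4.1] there is a differential operator $D$ such that
$$\Big(\Delta_4-\sum_{\alpha\in\mathcal R_+}\frac{m_\alpha(m_\alpha+1)\,\alpha\cdot\alpha}{(\alpha\cdot P)^2}\Big)D=D\Delta_4 .$$
It is homogeneous of degree $-M$, has poles only on the reflecting hyperplanes, and has principal symbol $\prod(\alpha\cdot\xi)^{m_\alpha}$.

Introduce the coordinates
$$Z_1=\tfrac12(P_1-iP_2),\quad Z_2=\tfrac12(P_1+iP_2),\quad Z_3=\tfrac12(P_3-iP_4),\quad Z_0=-\tfrac12(P_3+iP_4).$$
Then $\Delta_4=\partial_{Z_1}\partial_{Z_2}-\partial_{Z_3}\partial_{Z_0}$, and the vector in (5) has $(Z_0,Z_1,Z_2,Z_3)=(1,z,w,zw)$.

Near a generic point of the null cone, a homogeneous function of degree zero can be written as
$$\Psi=\psi(Z_1/Z_0,Z_2/Z_0)+(P\cdot P)\Psi',$$
with $\Psi'$ of degree $-2$. The Laplacian of the second summand vanishes on the cone. So $\Delta_4\Psi=\psi_{zw}$ at the points (5).

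Every function of $Z_0$ and $Z_1$ is harmonic. Hence the restriction of
$$\Psi=D\big[Z_0^MF(Z_1/Z_0)\big]$$
solves (2). The coefficient of $F^{(M)}$ in it is $\prod\big(Z_1(\alpha)-zZ_0(\alpha)\big)^{m_\alpha}$, which is non-zero because the roots are real. So $\epsilon_0$ is integrable at $\kappa$.

Finally, condition (b) makes $S$ infinite. For one weight this is clear. For two weights, take any of the infinitely many positive solutions of the Pell equation $U^2-k_1k_2V^2=1$ with $V$ even. Then $x_j=U+k_jV$ is an odd solution of (15). This completes the proof of Theorem 1.

## Regular permittivities

We now prove Theorem 3. For a real potential, the conjugation $(z,w)\mapsto(\bar w,\bar z)$ permutes the mirrors and conjugates their weights. The ratios of the weights are positive, so the weights and $\kappa_0$ are real.

By (R1) the conjugation identifies $C_2$ with the complex conjugate of $C_1$. In compatible coordinates
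$$\epsilon=|a'|^2\epsilon_0(a,\bar a),$$
with $\epsilon_0$ real. The map $a$ omits at most two values. So regularity of $\epsilon$ implies that no mirror of $\epsilon_0$ contains a real curve.

Suppose $C_1$ is a sphere. The conjugation and $W$ generate a finite group. Its elements which preserve the two factors act on $C_1$ by Möbius and anti-Möbius maps, and a Möbius change of $a$ turns these into isometries. The mirrors then have equations $\alpha\cdot P=0$ with real $\alpha$. The conjugation acts on them as the reflection $s_\beta$ in $\beta=(0,0,0,1)$. A root orthogonal to $\beta$ would give a circle of real poles, so $\mathcal R$ contains no such root.

Consider the finite reflection group generated by $W$ and $s_\beta$. The set $\mathcal R$ is a union of its orbits on roots, and contains every orbit except possibly that of $\beta$. So the group is irreducible, since any component not containing $\beta$ is orthogonal to $\beta$. In the systems $A_3,B_3,H_3,A_4,B_4,D_4,F_4,H_4$, every root is orthogonal to some root of each orbit. Hence the rank is at most two.

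After a rotation of the sphere the mirrors are $zw=-e^{i\vartheta}$, for $n$ equally spaced angles $\vartheta$ with alternating weights. The map $z\mapsto e^{4\pi i/n}z$ preserves $\Omega$. If the weights are equal, so does $z\mapsto e^{2\pi i/n}z$. By (P), either $n=1$, or $n=2$ and the weights differ. In both cases $s_\beta$ fixes each root up to sign, so every root is parallel to $\beta$. Thus $\epsilon_0=4c/(1+zw)^2$, which gives (8). This also proves the last assertion of Theorem 3.

Suppose now that $C_1$ is a plane or a cylinder. The conjugation sends the slope $\zeta$ to $1/\bar\zeta$. Ratios of slopes are roots of unity, so $|\zeta|=1$. Each mirror is therefore a line $\mathbf n\cdot(x,y)=\gamma$, with a real unit vector $\mathbf n$ and a non-real $\gamma$.

For a fixed $\mathbf n$, the numbers $\gamma$ form a point or an arithmetic progression. This set is invariant under conjugation and has no real member. So it is
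$$\gamma_0+\frac{i\pi}{\nu}\Big(\mathbb Z+\frac12\Big)$$
with real $\gamma_0$ and $\nu$, and all its weights are equal. This family of mirrors contributes $c\nu^2\cosh^{-2}\nu(\mathbf n\cdot(x,y)-\gamma_0)$ to $\epsilon_0$.

The imaginary parts of the mirrors form a real arrangement of lines. It is invariant under its own reflections, is symmetric about the origin, and misses the origin. With three or more directions its cells would be triangles [14], and the cell containing the origin would be centrally symmetric. This is impossible. Two directions are orthogonal and give (9). One direction gives (8), with $f$ an exponential. Theorem 3 is proved.

For example, the positive regular permittivity
$$\epsilon=\frac1{\cosh^2x}+\frac3{\cosh^2y}$$
is integrable exactly when both $\kappa$ and $3\kappa$ are products of two consecutive positive integers, that is, for $\kappa=2,30,420,\dots$ If the coefficient $3$ is replaced by $4$, only finitely many frequencies can remain.

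In conclusion, we note two limits of these results. Meromorphic continuation to $\mathbb C^2$ was used to keep the surfaces $C_j$ non-hyperbolic, so potentials defined only in a subdomain are not classified. The dressing also starts from the zero potential throughout. The corresponding question for the homogeneous background $\epsilon=1$ is not settled here.
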